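\documentclass[aps,prd,reprint,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\hh}{\mathfrak h}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Real}{\operatorname{Re}}
\begin{document}
\title{The inclination cross-check for eccentric and precessing binary pulsars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Shapiro shape of a binary pulsar should equal the sine of the inclination inferred from its gravitational waves (GWs). The existing forecast for their difference $\eps$ assumes a fixed orbital plane and evaluates the GW error for a circular orbit. We remove both restrictions. Averaging over orbital and apsidal phase, we derive the marginalized Fisher information of each messenger for any eccentricity $e<1$ and for a slowly varying inclination, retaining every quadrupole harmonic. The radio formula reproduces the published numerical timing errors to 0.5\%. For the published 15-minute benchmarks and a polarization-balanced detector, the joint calculation gives $\sigma_\eps=2.7\times10^{-3}$ (double neutron star) and $5.9\times10^{-4}$ (pulsar--black hole) at $e=0.3$, and $1.9\times10^{-3}$ and $4.0\times10^{-4}$ at $e=0.5$. The best previous values, $4.5\times10^{-3}$ and $9.4\times10^{-4}$, were obtained at $e=0.01$, where we show that the extra harmonics gain less than 0.1\%. The Roemer delay carries both inclinations to a common epoch without a precession model, and the information is then never below the time average of its fixed-plane value. The test therefore needs no spin--orbit alignment. In the long-wavelength limit, the polarization imbalance of LISA changes the GW errors by at most 4.5\%.
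\end{abstract}
\maketitle

\section{Introduction}
Pulsar timing tests gravity by measuring one orbital quantity in more than one way \cite{DT92}. A pulsar in the LISA band \cite{Kyutoku,Thrane} would allow such a test of the inclination $\iota$, which enters both the Shapiro delay and the gravitational-wave (GW) polarization. Gadre \cite{Gadre} proposed fitting the two inclinations separately and forming
\begin{equation}
 \eps=s_{\rm Shapiro}-s_{\rm GW},\qquad s=\sin\iota .
\end{equation}
For 15-minute binaries at 5 kpc, the smallest forecast errors in that work are $4.52\times10^{-3}$ for a double neutron star (DNS) and $0.94\times10^{-3}$ for a pulsar--black-hole binary (PSR+BH).

Two problems were left open there. The GW error, which dominates, was computed for a circular orbit even when the timing model was eccentric. The orbital plane was also held fixed, which for a maximally spinning black hole was ensured by a spin tilt below about $1.4^\circ$. We solve both problems analytically at Fisher order.

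Our ingredients have a long history. The harmonics of an eccentric binary \cite{PM63} split into triplets under apsidal motion \cite{Moreno,Seto,Willems}, and eccentric signals have been used in LISA parameter studies and waveform models \cite{Mikoczi,Moore,Tiwari}. Lackeos \cite{Lackeos} combines small-eccentricity LISA waveforms with optical spectroscopy. The amplitude--inclination degeneracy, and its weakening by precession, are familiar from ground-based detectors \cite{Usman,Vitale}. On the radio side, we use the orthometric expansion of Freire and Wex \cite{FW10}, who also extended their parametrization to eccentric orbits. The signature of a precessing plane in the projected semimajor axis is treated in Refs.~\cite{WK99,Liu}. Reference~\cite{Gadre} found numerically that eccentricity reduces the covariance of the Shapiro shape.

The new results are the marginalized informations in Eqs.~\eqref{eq:IG} and \eqref{eq:IR}, their closed forms, and the joint forecasts that follow. They rest on one observation: when the periastron circulates, both signals separate into orthogonal Fourier components in its longitude, and each component depends on inclination in an elementary way. All numbers below are direct evaluations of these formulas or are quoted from Ref.~\cite{Gadre}.

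\section{The observable and its interpretation}
\subsection{Independent measurements at one epoch}
Let $M$, $U$ and $\nu$ be the mean, eccentric and true anomalies, and let $\omega$ be the argument of periastron. With $\eta=\sqrt{1-e^2}$, define
\begin{align}
 M&=U-e\sin U,\qquad R=1-e\cos U,\\
 \zeta&=Re^{i\nu}=\cos U-e+i\eta\sin U .
\end{align}
The radial period is $P_b=1/f_r$. We write $z=\cos\iota$ and assume that $\iota(t)$ stays strictly between $0$ and $\pi/2$. The opposite handedness follows by reflection.

The Roemer delay measures $x=a_p\sin\iota/c$, where the pulsar's semimajor axis scales as $a_p\propto f_r^{-2/3}$. Hence
\begin{equation}
 s(t)=s_0\,\xi(t),\qquad
 \xi(t)=\frac{x(t)}{x(t_0)}\left[\frac{f_r(t)}{f_r(t_0)}\right]^{2/3}.\label{eq:xi}
\end{equation}
The function $\xi$ is measured without knowing $s_0$ or the torque on the orbit. We give $\xi(t)$ and $e$ to both analyses, and let each fit its own $u=\ln s_0$. Then $\eps$ is the difference of the two values of $s_0$. A fixed plane is the case $\xi=1$.

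\subsection{Phase-averaged information}\label{sec:assume}
We make three assumptions.

(i) At each value of the slow time $t$, the phases $M$ and $\omega$ and the annual phase of the detector are sampled uniformly and independently. This is the limit of many cycles at incommensurate rates, with the other elements varying slowly. The two benchmarks complete about 9 and 23 apsidal cycles in four years. We write $\av{\cdot}$ for a phase average and $\av{\cdot}_t$ for the remaining average over the data set.

(ii) The GW signal is the Newtonian quadrupole of the instantaneous orbit. The Roemer amplitude greatly exceeds the Shapiro range $r$ and the Einstein amplitude $\gamma$, and we work in the limit $r/x,\gamma/x\to0$. The benchmarks have $r/x<10^{-4}$ and $\gamma/x<0.02\,e$.

(iii) The noises are Gaussian and independent. The GW noise is stationary, and each of the $N$ pulse arrival times has white error $\sigma$.

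For a signal $d$ with nuisance parameters $\vartheta_a$, the marginalized information is a squared distance in the noise norm,
\begin{equation}
 I=\min_{c_a}\Bigl\|\partial_ud-\sum_ac_a\,\partial_{\vartheta_a}d\Bigr\|^2 .\label{eq:proj}
\end{equation}
The errors in $e$ and $\xi$ scale as $\sigma/x$, whereas the Shapiro error scales as $\sigma/r$. By (ii) the shared quantities are therefore effectively exact, and
\begin{equation}
 \sigma_\eps^2=\sigma_{s,\rm R}^2+\sigma_{s,\rm G}^2
 =s_0^2\left(I_{\rm R}^{-1}+I_{\rm G}^{-1}\right).\label{eq:total}
\end{equation}

\section{Gravitational-wave likelihood}
\subsection{Spectral lines}
Take the line of nodes as the real axis on the sky. The projected separation is proportional to $(1+z)\zeta e^{i\omega}+(1-z)\zeta^*e^{-i\omega}$. The quadrupole formula gives the complex strain $\hh=h_++ih_\times$ as the second derivative of its square:
\begin{equation}
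 \hh=-\frac{aA_0}{8}e^{2i\psi}\,\partial_M^2
 \bigl[(1+z)\zeta e^{i\omega}+(1-z)\zeta^*e^{-i\omega}\bigr]^2 .
\end{equation}
Here $A_0$ is the circular amplitude of Ref.~\cite{Gadre} at the same period and distance, $\psi$ is the polarization angle, and $a$ is a free scale with true value one. Expanding in $M$ (Appendix~\ref{app:lines}) gives the familiar triplets,
\begin{align}
 \hh=\frac{aA_0}{2}e^{2i\psi}\sum_{n\ne0}e^{inM}\bigl[&(1+z)^2w_ne^{2i\omega}-s^2J_n(ne)\nonumber\\
 &+(1-z)^2w_{-n}e^{-2i\omega}\bigr],\label{eq:lines}
\end{align}
with real coefficients
\begin{equation}
 w_n=\frac n2\bigl[\alpha_+^2J_{n-2}-e\alpha_+J_{n-1}+e\alpha_-J_{n+1}-\alpha_-^2J_{n+2}\bigr].\label{eq:w}
\end{equation}
The Bessel functions have argument $ne$, and $\alpha_\pm=(1\pm\eta)/2$. We label the line $e^{i(nM+m\omega)}$ by $(n,m)$, where $m=0,\pm2$. The sign of $n$ gives its helicity.

First consider a balanced detector, with equal and independent noise in the two helicities. By (i) the lines are orthogonal. If $\hh_{nm}$ are their amplitudes, $S(f)$ is the sensitivity and $T$ is the observing time,
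\begin{equation}
 \|\hh\|^2=2T\sum_{n,m}\frac{\av{|\hh_{nm}|^2}_t}{S(|n|f_r)} .\label{eq:norm}
\end{equation}
Define $\kappa_n=S(2f_r)/S(|n|f_r)$, $\rho_0^2=TA_0^2/S(2f_r)$, and
\begin{equation}
 \Pp=\sum_{n\neq0}\kappa_nw_n^2,\qquad \Qq=\sum_{n\geq1}\kappa_nJ_n(ne)^2 .
\end{equation}
The lines with index $m$ contribute $\rho_0^2\av{\pi_m}_t$ to the squared signal-to-noise ratio (SNR), where
\begin{equation}
 \pi_{\pm2}=\tfrac12\Pp(1\pm z)^4,\qquad \pi_0=\Qq s^4 .
\end{equation}
Thus $\rho^2=\rho_0^2\av{\Pp D+\Qq s^4}_t$, with $D=1+6z^2+z^4$.

\subsection{Inclination information}
The nuisance parameters are the constant $a$ and the phases $\psi$, $M$ and $\omega$. We allow the phases to have arbitrary slow variations, so no model of nodal precession is imposed. A phase change multiplies each line by an imaginary number, while a change of $a$ or $u$ multiplies it by a real number. These two kinds of variation are orthogonal in Eq.~\eqref{eq:norm}, and the phases drop out of Eq.~\eqref{eq:proj}.

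With $\chi=\operatorname{artanh}z$, the three angular factors in Eq.~\eqref{eq:lines} are $s^2e^{m\chi}$. Equation~\eqref{eq:xi} gives $\partial_u\ln s=1$ and $\partial_u\chi=-1/z$ at every time. Therefore
\begin{equation}
 \partial_u\hh_{nm}=(2-m/z)\,\hh_{nm}.
\end{equation}
The free amplitude absorbs any constant in the parentheses, so
\begin{align}
 I_{\rm G}&=\rho_0^2\min_c\Bigl\langle\sum_m\pi_m\Bigl(\frac mz-c\Bigr)^2\Bigr\rangle_t\nonumber\\
 &=\rho^2\Var(m/z).\label{eq:var}
\end{align}
The variance is taken over lines and times, weighted by their share of $\rho^2$. Since $\sum m^2\pi_m=4\Pp D$ and $\sum m\pi_m=8\Pp z(1+z^2)$,
\begin{equation}
 I_{\rm G}=4\rho_0^2\Pp\left[\Bigl\langle\frac D{z^2}\Bigr\rangle_t
 -\frac{16\Pp\av{1+z^2}_t^2}{\av{\Pp D+\Qq s^4}_t}\right].\label{eq:IG}
\end{equation}

For a fixed plane, the identity $D^2-16z^2(1+z^2)^2=s^8$ reduces this to
\begin{equation}
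 \sigma_{s,\rm G}=\frac{z\,(D+ks^4)}{2\rho s\sqrt{s^4+kD}},\qquad k=\frac{\Qq}{\Pp}.\label{eq:sG}
\end{equation}
At $e=0$ we have $\Pp=1$ and $k=0$, which recovers the ideal-polarimeter result of Ref.~\cite{Gadre}. At fixed masses, period and distance,
\begin{equation}
 \frac{I_{\rm G}(e)}{I_{\rm G}(0)}=\Pp\,\frac{1+kD/s^4}{1+ks^4/D}.\label{eq:gain}
\end{equation}
Because $D\geq s^4$, this ratio lies between $\Pp$ and $\Pp+\Qq D/s^4$.

\subsection{The moving detector}\label{sec:response}
A real detector couples the lines $(n,m)$ and $(-n,-m)$, which share a frequency and have opposite helicity. Other lines remain orthogonal by (i). Each pair has a year-averaged $2\times2$ Gram matrix. Absorb its mean eigenvalue into $S(f)$, and suppose that the normalized eigenvalues lie in $[1-\delta,1+\delta]$ for every pair. Each squared norm in Eq.~\eqref{eq:proj} then changes by a factor in that interval. So does the minimum:
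\begin{equation}
 (1-\delta)I_{\rm G}\leq I_{\rm G}^{\rm det}\leq(1+\delta)I_{\rm G}.\label{eq:sandwich}
\end{equation}
For the long-wavelength LISA response \cite{Cutler} at ecliptic latitude $\beta$, Appendix~\ref{app:response} gives
\begin{equation}
 \delta=\frac{37\cos^4\beta}{443-78\sin^2\beta-37\sin^4\beta}\leq\frac{37}{443}.\label{eq:delta}
\end{equation}
The true GW error is then between 0.96 and 1.045 times the balanced one, for every eccentricity, inclination and sky position. At the benchmark latitude of $30^\circ$ the difference is at most 2.6\%.

For a fixed plane there is also a bound that holds for any response, including finite arms. The pair $(n,2)$, $(-n,-2)$ with $n\geq1$ is exactly a circular signal of amplitude $w_nA_0$ at frequency $nf_r$. Giving each pair its own nuisance parameters, and discarding the other lines, can only lower the information. Hence
\begin{equation}
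 I_{\rm G}^{\rm det}\geq\sum_{n\geq1}w_n^2\,I_{\rm circ}^{\rm det}(nf_r),\label{eq:anyresponse}
\end{equation}
where $I_{\rm circ}^{\rm det}(f)$ is the four-coefficient information of Ref.~\cite{Gadre} for amplitude $A_0$ and carrier $f$.

\section{Radio likelihood and observing assumptions}
\subsection{Timing model}
With $\theta=\omega+\nu$, the leading Damour--Deruelle delay \cite{DD86} is
\begin{align}
 \Delta={}&xR\sin\theta+\gamma\sin U\nonumber\\
 &-2r\ln R-2r\ln(1-s\sin\theta).
\end{align}
We fit $u$ and $r$ as constants. We allow arbitrary slow changes in $x$, $e$, $M$, $\omega$, $\gamma$ and an additive offset. These include the spin polynomial, the orbital decay and the apsidal rate.

An integration of length $\tau$ acts as a filter $B$ that multiplies $e^{inM}$ by $B_n=\operatorname{sinc}(n\pi\tau/P_b)$, where $\operatorname{sinc}v=\sin v/v$. The noise norm is
\begin{equation}
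 \|F\|^2=\frac N{\sigma^2}\bigl\langle\av{(BF)^2}\bigr\rangle_t .
\end{equation}

Put $\varpi=\omega-\pi/2$, $\varsigma=\tan(\iota/2)$ and $y=\varsigma^2$. The factorization $1-s\sin\theta=|1-\varsigma e^{i(\nu+\varpi)}|^2/(1+y)$ gives the orthometric series \cite{FW10} for the Shapiro part,
\begin{equation}
 \Delta_S=2r\ln\frac{1+y}{R}+4r\sum_{m\geq1}\frac{\varsigma^m}{m}\Real\bigl[e^{im\nu}e^{im\varpi}\bigr].\label{eq:shapiro}
\end{equation}
The Roemer delay is $x\Real[\zeta e^{i\varpi}]$. Whatever the eccentricity, it contains only the first harmonic of $\varpi$.

\subsection{Shapiro information and nuisance marginalization}
We have $\partial_u\ln\varsigma=1/z$. Apart from a term absorbed by the offset,
\begin{align}
 &(\partial_u-c\,r\partial_r)\Delta=2cr\ln R\nonumber\\
 &\qquad+4r\sum_{m\geq1}\varsigma^m\Bigl(\frac1z-\frac cm\Bigr)\Real\bigl[e^{im\nu}e^{im\varpi}\bigr].\label{eq:tangent}
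\end{align}
Different harmonics of $\varpi$ are orthogonal, and $B$ does not mix them. By (ii), the derivatives with respect to $x$, $e$, $M$ and $\omega$ reduce to their Roemer parts. We can therefore project each harmonic separately at each slow time.

In the zeroth harmonic, the nuisance directions are $1$ and $\sin U$. The second is odd in $M$ and is orthogonal to $\ln R$. What survives is the phase variance
\begin{equation}
 V=\Var(B\ln R).
\end{equation}

In the first harmonic, the nuisance directions are $\Real[Fe^{i\varpi}]$ with $F=\zeta$, $\partial_e\zeta$, $i\zeta$ and $\partial_M\zeta$. The functions $e^{i\nu}$, $\zeta$ and $\partial_e\zeta$ have real Fourier coefficients in $M$. Those of $i\zeta$ and $\partial_M\zeta$ are imaginary, so these two directions are orthogonal to the rest. The surviving weight is
\begin{equation}
 b_1=\min_{c_1,c_2\in\mathbb R}\av{|B(e^{i\nu}-c_1\zeta-c_2\partial_e\zeta)|^2}.\label{eq:b1def}
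\end{equation}

The higher harmonics contain no nuisance direction other than $r$. Their weights are $b_m=\av{|Be^{im\nu}|^2}$ for $m\geq2$.

Adding the squared norms and minimizing over the range coefficient gives
\begin{equation}
 I_{\rm R}=\frac{8Nr^2}{\sigma^2}\min_c\Bigl\langle\sum_{m\geq1}b_my^m\Bigl(\frac1z-\frac cm\Bigr)^2+\frac{c^2V}2\Bigr\rangle_t .\label{eq:IR}
\end{equation}
The minimum equals $C_0-C_1^2/(C_2+V/2)$, where $C_j=\sum_mb_mm^{-j}\av{y^mz^{j-2}}_t$.

For a fixed plane this becomes
\begin{align}
 \sigma_{s,\rm R}&=\frac{\sigma\,sz}{r\sqrt{8NK}},\label{eq:sR}\\
 K&=a_0-\frac{a_1^2}{a_2+V/2},\qquad a_j=\sum_{m\geq1}\frac{b_my^m}{m^j}.
\end{align}
The minimizing nuisance functions are then constant in time. Equation~\eqref{eq:sR} is thus also the phase-averaged error of the thirteen-parameter fit in Ref.~\cite{Gadre}, and fitting further drifts such as $\dot e$ costs nothing.

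\subsection{Closed forms and finite integrations}
For $\tau=0$, we have $b_m=1$ for all $m\geq2$. Appendix~\ref{app:radio} evaluates the other two weights:
\begin{align}
 b_1&=\frac{e^2(8-11e^2+4e^4)}{20-4e^2-6e^4},\label{eq:b1}\\
 V_0&=2\Li_2(q^2)-4\eta\ln(1-q^2)-(1-\eta)(3-\eta),\label{eq:V}
\end{align}
where $q=e/(1+\eta)$ and $\Li_j$ is the polylogarithm. Consequently $a_j=\Li_j(y)-(1-b_1)y$.

Both $b_1$ and $V_0$ vanish at $e=0$ and are positive for $0<e<1$. Equation~\eqref{eq:IR} increases with each weight. For instantaneous sampling, any eccentricity therefore improves on the circular orbit at every inclination. The $\ln R$ term measures the range independently of the shape, and part of the first Shapiro harmonic escapes the Roemer fit.

For finite $\tau$, the inequality $\operatorname{sinc}^2v\geq1-v^2/3$ and Parseval's identity give
\begin{equation}
 \av{|BF|^2}\geq\av{|F|^2}-\Lambda\av{|\partial_MF|^2},\qquad
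 \Lambda=\frac13\Bigl(\frac{\pi\tau}{P_b}\Bigr)^2 .
\end{equation}
Apply this to $e^{im\nu}$ and to $\ln R-\av{\ln R}$. The averages in Eq.~\eqref{eq:rates} yield
\begin{align}
 b_m&\geq1-\Lambda_em^2\quad(m\geq2),&\Lambda_e&=\Lambda\frac{1+e^2/2}{\eta^3},\\
 V&\geq\bar V,&\bar V&=V_0-\frac{\Lambda e^2}{2\eta^3}.
\end{align}
Together with $b_1\geq0$, these bound the quadratic form in Eq.~\eqref{eq:IR} term by term. Provided that $\bar a_2+\bar V/2>0$,
\begin{align}
 K&\geq\bar K=\bar a_0-\frac{\bar a_1^2}{\bar a_2+\bar V/2},\label{eq:Kbar}\\
 \bar a_j&=\Li_j(y)-y-\Lambda_e\,[\Li_{j-2}(y)-y].
\end{align}
This bound discards the whole first harmonic. It remains valid if one also fits the orbital deformations $\delta_r$, $\delta_\theta$ and constant aberration coefficients \cite{DT92}, whose leading signatures lie in that harmonic.

\section{Validation}
We adopt the benchmarks of Ref.~\cite{Gadre}: $P_b=900$ s, a distance of 5 kpc, $\iota=65^\circ$, four years of GW data, $N=10^4$, $\sigma=1\,\mu$s and $\tau=45$ s. The masses are $(1.4,1.35)M_\odot$ and $(1.4,10)M_\odot$. We set $\rho_0$ from the published circular SNRs, 141.8 and 653.7, and use the same noise curve \cite{Robson}.

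The numerical results of that work test assumptions (i) and (ii), since they use a finite schedule with annual gaps. Table~\ref{tab:check} compares all six of its timing models with Eq.~\eqref{eq:sR}. The largest difference is below 0.5\%. A static second harmonic in a circular fit \cite{Lange} corresponds to setting $b_2=0$.

\begin{table}[t]
\caption{DNS radio errors $10^3\sigma_{s,\rm R}$. The last two rows use the weights through order $e^2$ from Appendix~\ref{app:radio}. PSR+BH errors are smaller by the range ratio 0.135.}\label{tab:check}
\begin{tabular}{lcc}\hline\hline
Timing model & Eq.~\eqref{eq:sR} & Ref.~\cite{Gadre}\\\hline
$e=0$, $\tau=0$ & 1.496 & 1.495\\
$e=0$, $\tau=0$, $b_2=0$ & 2.987 & 2.983\\
$e=0$, $\tau=45$ s, $b_2=0$ & 3.386 & 3.384\\
$e=0$, $\tau=45$ s & 1.621 & 1.621\\
$e=0.01$, $\tau=45$ s & 1.614 & 1.614\\
$e=0.1$, $\tau=45$ s & 1.186 & 1.191\\\hline\hline
\end{tabular}
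\end{table}

At $e=0$, Eq.~\eqref{eq:sG} gives $4.21\times10^{-3}$ and $9.13\times10^{-4}$. The published finite-arm values are $4.22\times10^{-3}$ and $9.15\times10^{-4}$. Averaging $\rho^2$ over inclination gives an eccentric enhancement $\Pp+\Qq/6$. This equals 1.160 at $e=0.1$ and 2.490 at $e=0.3$, in agreement with the Peters--Mathews sums quoted in Ref.~\cite{Gadre}.

\section{Forecast results}
\subsection{Eccentric binaries}
Table~\ref{tab:ecc} gives the joint forecast, with the same eccentric orbit used for both messengers. We use $\bar K$ for the radio error and keep the harmonics $1\leq n\leq10$ in $\Pp$ and $\Qq$. Both choices lower the information, so the entries are upper bounds within the model, up to rounding.

\begin{table*}[t]
\caption{Joint forecasts for a fixed plane at $65^\circ$ and a balanced detector. Errors are in units of $10^{-3}$. The first row is the best published forecast, which pairs an $e=0.01$ timing model with a circular GW signal.}\label{tab:ecc}
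\begin{tabular}{lccccccccc}\hline\hline
 & & & & \multicolumn{3}{c}{DNS} & \multicolumn{3}{c}{PSR+BH}\\
 & $\Pp$ & $\Qq$ & $\bar K$ & $\sigma_{s,\rm R}$ & $\sigma_{s,\rm G}$ & $\sigma_\eps$ & $\sigma_{s,\rm R}$ & $\sigma_{s,\rm G}$ & $\sigma_\eps$\\\hline
Ref.~\cite{Gadre} & & & & 1.61 & 4.22 & 4.52 & 0.218 & 0.915 & 0.940\\
$e=0.01$ & 1.002 & $5\times10^{-7}$ & 0.0156 & 1.63 & 4.21 & 4.51 & 0.220 & 0.913 & 0.939\\
$e=0.1$ & 1.160 & $7\times10^{-5}$ & 0.0272 & 1.24 & 3.91 & 4.10 & 0.167 & 0.848 & 0.864\\
$e=0.3$ & 2.489 & 0.0034 & 0.0897 & 0.680 & 2.66 & 2.75 & 0.092 & 0.578 & 0.585\\
$e=0.5$ & 5.23 & 0.041 & 0.141 & 0.542 & 1.82 & 1.90 & 0.073 & 0.395 & 0.402\\\hline\hline
\end{tabular}
\end{table*}

The error improves on the published value by a factor of 1.6 at $e=0.3$ and by more than 2.3 at $e=0.5$. Better timing could not have achieved this with the circular GW covariance, which sets floors of $4.22\times10^{-3}$ and $0.915\times10^{-3}$. Most of the gain comes from rotating lines with $n\geq3$, which lie above the confusion foreground.

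There is no appreciable gain at $e=0.01$. There $\Pp=1.0016$, and Eq.~\eqref{eq:gain} shows that all the additional quadrupole lines together reduce the GW error by only 0.08\%. The circular approximation of Ref.~\cite{Gadre} is thus justified at that eccentricity.

\subsection{Precessing orbital planes}
Equations~\eqref{eq:var} and \eqref{eq:IR} each minimize a time average over a single constant. Such a minimum is at least the average of the pointwise minima. For either messenger and any slow history $\iota(t)$,
\begin{equation}
 I\geq\av{I^{\rm fixed}(\iota(t))}_t .\label{eq:nocost}
\end{equation}
The excursion of the plane need not be small compared with $\sigma_\eps$. This removes the alignment condition of Ref.~\cite{Gadre}.

Precession can also add information. The law of total variance applied to Eq.~\eqref{eq:var} gives
\begin{equation}
 I_{\rm G}=\av{I_{\rm G}^{\rm fixed}}_t+\rho^2\Var_t\!\left[\frac{8\Pp(1+z^2)}{\Pp D+\Qq s^4}\right],\label{eq:extra}
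\end{equation}
where times are weighted by their share of $\rho^2$. The last term arises because the known fractional change in $s$ modulates the GW amplitude by an amount that depends on $s_0$.

For uniform precession on a cone of half-angle $\lambda$ whose axis has inclination $i_J$, write $z=z_0+z_1\cos\phi$, with $z_0=\cos i_J\cos\lambda$ and $z_1=\sin i_J\sin\lambda$. Over whole cycles, Eq.~\eqref{eq:IG} needs only
\begin{align}
 \av{z^2}_t&=z_0^2+\tfrac12z_1^2,\qquad
 \av{z^{-2}}_t=\frac{z_0}{(z_0^2-z_1^2)^{3/2}},\nonumber\\
 \av{z^4}_t&=z_0^4+3z_0^2z_1^2+\tfrac38z_1^4 .
\end{align}
The fixed-plane radio information increases with $\iota$, since $y$ and $1/z$ both do. Its value at $i_J-\lambda$ is therefore a lower bound on $I_{\rm R}$.

Table~\ref{tab:prec} takes $\lambda=3^\circ$, the cone produced in the PSR+BH benchmark by a maximal spin tilted by $90^\circ$ \cite{Gadre}. At $65^\circ$ this strongly misaligned binary is measured at least as well as the aligned one. At $30^\circ$ its error is smaller by a factor of at least 1.8.

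\begin{table}[t]
\caption{Circular PSR+BH errors in units of $10^{-3}$, for whole precession cycles and $\iota(t_0)=i_J$. The distance is 5 kpc in every row, and no static second harmonic is fitted.}\label{tab:prec}
\begin{tabular}{ccccc}\hline\hline
$i_J$ & $\lambda$ & $\sigma_{s,\rm R}$ & $\sigma_{s,\rm G}$ & $\sigma_\eps$\\\hline
$65^\circ$ & $0$ & 0.219 & 0.913 & 0.939\\
$65^\circ$ & $3^\circ$ & $\leq0.31$ & 0.866 & $\leq0.92$\\
$30^\circ$ & $0$ & 4.73 & 18.9 & 19.5\\
$30^\circ$ & $3^\circ$ & $\leq6.85$ & 8.09 & $\leq10.6$\\\hline\hline
\end{tabular}
\end{table}

\subsection{Low inclination}
Eccentricity also changes the face-on behavior. For a fixed circular orbit, $K=b_3y^3/9+O(y^4)$, and as $s\to0$
\begin{equation}
 \sigma_{s,\rm R}\sim\frac{24\sigma}{rs^2\sqrt{8Nb_3}},\qquad
 \sigma_{s,\rm G}\sim\frac4{\rho s^3}.
\end{equation}
At fixed $e>0$, we instead have $K=b_1y+O(y^2)$, so
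\begin{equation}
 \sigma_{s,\rm R}\to\frac{\sigma}{r\sqrt{2Nb_1}},\qquad
 \sigma_{s,\rm G}\sim\frac{\sqrt2}{\rho s\sqrt k}.
\end{equation}
The radio divergence disappears, and that of $\sigma_\eps$ softens from $s^{-3}$ to $s^{-1}$. The GW crossover occurs at $s^4\simeq kD$, near $20^\circ$ for $e=0.3$. These are Fisher scalings. They describe actual errors only while $\sigma_\eps\ll s$ and assumption (ii) holds.

\section{Bias from polarization changes}
A smaller $\sigma_\eps$ is useful only if the response of $\eps$ to new physics is not reduced with it. Consider the helicity gains $1\pm\delta_\beta/2$ of Ref.~\cite{Gadre}, taken to be independent of frequency, and a fixed plane. Each line changes by the fraction $\delta_\beta\operatorname{sgn}(n)/2$. To first order, the fit performs an SNR-weighted linear regression of this change on $m$ \cite{CV07}.

Let $\varrho=\Pp^{-1}\sum_n\operatorname{sgn}(n)\kappa_nw_n^2$. By Eq.~\eqref{eq:lines}, the weighted mean of $\operatorname{sgn}(n)$ at fixed $m$ is $\varrho m/2$, which is exactly linear in $m$. The fitted shift is therefore $\delta\chi=\varrho\delta_\beta/4$, and the scatter at fixed $m$ remains in the residual:
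\begin{equation}
 \eps=\varrho\,\frac{zs}4\,\delta_\beta,\qquad
 \rho_\perp^2=\frac{\rho^2\delta_\beta^2}4\bigl[1-\varrho^2(1-p_0)\bigr].
\end{equation}
Here $p_0=\Qq s^4/(\Pp D+\Qq s^4)$ is the fraction of $\rho^2$ in the nonrotating lines.

The counter-rotating lines are very weak for $e\leq0.5$, so $\varrho\simeq1$. The circular response $zs\delta_\beta/4$ is preserved, and the gains in Table~\ref{tab:ecc} carry over to $\delta_\beta$. At $e=0.5$ its uncertainty is 0.020 for the DNS and 0.0042 for PSR+BH. The static-harmonic values in Ref.~\cite{Gadre} are 0.0565 and 0.0107.

The linearly polarized $m=0$ lines break the exact degeneracy between gain and inclination, but only weakly. For PSR+BH at $e=0.5$, a gain $\delta_\beta=0.04$ leaves $\rho_\perp\simeq1.5$ and shifts $\eps$ by about $9.5\sigma_\eps$. The radio comparison remains the more sensitive test.

These statements concern the gain from eccentricity. The extra term in Eq.~\eqref{eq:extra} probes the angular pattern of the emission, and it need not improve the sensitivity to helicity gains.

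\section{Astrophysical reach and limits}
The largest gains require unusual sources. A descendant of the Double Pulsar would have $e\simeq0.008$ at 15 minutes \cite{Gadre}. An eccentricity of 0.3 or more at that period requires formation in a very tight or very eccentric orbit, and we do not estimate how often this happens. The formulas themselves apply at any period for which the periastron circulates many times.

The tabulated GW errors use a balanced response and the sky-averaged frequency dependence of the noise. Equation~\eqref{eq:delta} controls the imbalance only at long wavelengths. With finite arms, Ref.~\cite{Gadre} found departures of at most 3.2\% at 2.2 mHz. We have not evaluated the finite-arm imbalance at the higher harmonics, although Eqs.~\eqref{eq:sandwich} and \eqref{eq:anyresponse} still apply there. The response bias identified in that work must also be controlled at each harmonic.

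The PSR+BH benchmark completes about 1.8 precession cycles in four years. Table~\ref{tab:prec} is therefore an idealization, and an application should insert the observed $\xi(t)$ and check assumption (i). We exclude histories that pass through edge-on. We also assume that the pulsar stays visible with the stated white timing noise, which geodetic precession of its spin may prevent.

Finally, our errors are local. Fisher estimates can fail when the informative lines are weak \cite{Vallisneri}, and we have not tested posterior coverage.

\section{Conclusions}
Equations~\eqref{eq:total}, \eqref{eq:IG} and \eqref{eq:IR} give the precision of the inclination cross-check for an eccentric binary with a slowly moving orbital plane. They contain the earlier forecast as a special case and reproduce its numerical errors analytically.

At the same masses, period, distance and observing time, the error falls by a factor of 1.6 at $e=0.3$ and by more than 2.3 at $e=0.5$. For nearly circular fixed orbits the earlier values stand. When the plane precesses, the Roemer delay supplies the relative inclination history, and both messengers retain at least their time-averaged information. Eccentric and misaligned binaries can therefore be used for the test, and they can be its better targets.

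\section*{Data and code availability}
No code or simulated data were used. The tables follow from the stated formulas and the inputs in the appendices.

\appendix
\section{Line amplitudes}\label{app:lines}
Integration by parts and Bessel's integral give, for $n\ne0$,
\begin{equation}
 \av{e^{ijU}e^{-inM}}=\frac jnJ_{n-j}(ne).
\end{equation}
Since $\zeta=\alpha_+e^{iU}-e+\alpha_-e^{-iU}$,
\begin{align}
 \zeta^2={}&\alpha_+^2e^{2iU}-2e\alpha_+e^{iU}+\tfrac32e^2\nonumber\\
 &-2e\alpha_-e^{-iU}+\alpha_-^2e^{-2iU}.
\end{align}
The $n$th Fourier coefficient of $-\partial_M^2\zeta^2/4$ is then Eq.~\eqref{eq:w}. For the cross term in the square,
\begin{equation}
 \partial_M^2R^2=2(R^{-1}-1)=2\sum_{n\ne0}J_n(ne)e^{inM}.
\end{equation}
Together these give Eq.~\eqref{eq:lines}.

Table~\ref{tab:inputs} lists the inputs to $\Pp$. The flat-noise identity $\Pp+\Qq/6=(4/\eta-1)/3$ \cite{Gadre} and the Kapteyn sum $\sum_{n\geq1}J_n(ne)^2=(1/\eta-1)/2$ imply
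\begin{equation}
 \sum_{n\neq0}w_n^2=\frac14\Bigl(\frac5\eta-1\Bigr).
\end{equation}
At $e=0.5$ the listed terms account for all but 0.004 of this sum. Since $\kappa_n<7.3$, the truncation lowers $\Pp$ by less than 0.03.

\begin{table}[h]
\caption{Noise weights for $P_b=900$ s, from the four-year sensitivity in Appendix A of Ref.~\cite{Gadre}, and line amplitudes from Eq.~\eqref{eq:w}.}\label{tab:inputs}
\begin{tabular}{rrrr}\hline\hline
$n$ & $\kappa_n$ & $w_n(0.3)$ & $w_n(0.5)$\\\hline
1 & 0.019 & $-0.2140$ & $-0.3238$\\
2 & 1 & 0.7865 & 0.4615\\
3 & 4.13 & 0.5396 & 0.5667\\
4 & 6.16 & 0.2849 & 0.4945\\
5 & 7.01 & 0.1369 & 0.3857\\
6 & 7.28 & 0.0626 & 0.2848\\
7 & 7.29 & 0.0279 & 0.2037\\
8 & 7.18 & 0.0122 & 0.1427\\
9 & 7.02 & 0.0052 & 0.0985\\
10 & 6.82 & 0.0022 & 0.0673\\\hline\hline
\end{tabular}
\end{table}

\section{Year-averaged polarization imbalance}\label{app:response}
Let $\bm N$ be the normal to the constellation, $\bm n$ the source direction, and $\mu=\bm n\cdot\bm N$. Form the null vector $\bm v=\bm p+i\bm q$ from an orthonormal basis on the sky. Channel $I$ records $\Real(F_I^*\hh)$. At long wavelengths, in suitable axes in the detector plane and up to a common factor,
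\begin{equation}
 F_A=v_x^2-v_y^2,\qquad F_E=2v_xv_y .
\end{equation}
Using $\bm v\cdot\bm v=0$ and $|v_x\pm iv_y|=1\mp\mu$, we find
\begin{equation}
 \sum_IF_I^2=(\bm N\cdot\bm v)^4,\qquad \sum_I|F_I|^2=1+6\mu^2+\mu^4 .
\end{equation}
For $\hh=he^{i\phi}+h'e^{-i\phi}$, the recorded power is proportional to
\begin{equation}
 \sum_I|F_I|^2\bigl(|h|^2+|h'|^2\bigr)+2\Real\sum_IF_I^{*2}hh' .
\end{equation}
Hence $\delta=|\av{\sum F_I^2}|/\av{\sum|F_I|^2}$.

Over a year, $\bm N$ describes a circle of radius $60^\circ$ about the ecliptic pole. The mean of a degree-$\ell$ spherical harmonic on this circle is $P_\ell(1/2)$ times its value at the pole, where $P_2(1/2)=-1/8$ and $P_4(1/2)=-37/128$. Because $\bm v$ is null, $(\bm N\cdot\bm v)^4$ is a harmonic of degree four. Its mean has modulus $(37/128)\cos^4\beta$. Also
\begin{equation}
 1+6\mu^2+\mu^4=\tfrac{16}5+\tfrac{32}7P_2(\mu)+\tfrac8{35}P_4(\mu),
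\end{equation}
whose mean is $(443-78\sin^2\beta-37\sin^4\beta)/128$. The ratio is Eq.~\eqref{eq:delta}. Its upper bound follows from $443-78t-37t^2\geq443(1-t)^2$ for $0\leq t\leq1$.

\section{Orbital averages}\label{app:radio}
All averages use $\dd M=R\,\dd U$. At fixed $M$, we have $\partial_eU=\sin U/R$, so
\begin{align}
 \partial_e\zeta&=-1-\frac{\sin^2U}R+\frac{i\sin U(\cos U-e)}{\eta R},\\
 |\partial_e\zeta|^2&=1+\frac{2\sin^2U}R+\frac{\sin^2U}{\eta^2}.
\end{align}
With $(F,G)=\Real\av{FG^*}$, the required products are
\begin{align}
 (e^{i\nu},\zeta)&=\av R=1+\tfrac12e^2,&(e^{i\nu},\partial_e\zeta)&=e,\nonumber\\
 (\zeta,\zeta)&=\av{R^2}=1+\tfrac32e^2,&(\zeta,\partial_e\zeta)&=\tfrac32e,
\end{align}
and $g=(\partial_e\zeta,\partial_e\zeta)=2+1/(2\eta^2)$. The projection in Eq.~\eqref{eq:b1def} gives
\begin{equation}
 b_1=1-\frac{g(1+e^2/2)^2-2e^2}{g(1+3e^2/2)-9e^2/4},
\end{equation}
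which simplifies to Eq.~\eqref{eq:b1}.

Next, $R=\alpha_+|1-qe^{iU}|^2$. Thus $\ln R=\ln\alpha_++L$, with $L=-2\sum_{j\geq1}q^j\cos(jU)/j$. Orthogonality of the cosines gives $\av L=eq=1-\eta$ and
\begin{equation}
 \av{L^2}=2\Li_2(q^2)-2eq\sum_{j\geq1}\frac{q^{2j}}{j(j+1)}.
\end{equation}
The last sum is $1+(q^{-2}-1)\ln(1-q^2)$, and $e(1-q^2)/q=2\eta$. Equation~\eqref{eq:V} follows.

From $\partial_M\nu=\eta/R^2$ and $\partial_M\ln R=e\sin U/R^2$,
\begin{equation}
 \av{(\partial_M\nu)^2}=\frac{1+e^2/2}{\eta^3},\qquad
 \av{(\partial_M\ln R)^2}=\frac{e^2}{2\eta^3}.\label{eq:rates}
\end{equation}

For Table~\ref{tab:check}, use $\nu=M+2e\sin M+O(e^2)$ and $\zeta=e^{iM}-3e/2+(e/2)e^{2iM}+O(e^2)$. Through order $e^2$, Parseval's identity and Eq.~\eqref{eq:b1def} give
\begin{align}
 b_m&=B_m^2+m^2e^2\bigl(B_{m+1}^2-2B_m^2+B_{m-1}^2\bigr),\quad m\geq2,\nonumber\\
 b_1&=\frac{4e^2B_2^2}{9+B_2^2},\qquad V=\frac{e^2B_1^2}2 .
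\end{align}

For Table~\ref{tab:ecc}, $y=0.405859$ and $\Lambda=0.0082247$. The values of $\Li_j(y)-y$ for $j=-2,\ldots,2$ are 2.314627, 0.743869, 0.277242, 0.114779 and 0.050923. At $e=0.1$, 0.3 and 0.5, $V_0$ is 0.00499, 0.04421 and 0.11845.

\begin{thebibliography}{99}
\bibitem{DT92} T. Damour and J. H. Taylor, Phys. Rev. D \textbf{45}, 1840 (1992).
\bibitem{Kyutoku} K. Kyutoku, Y. Nishino, and N. Seto, Mon. Not. R. Astron. Soc. \textbf{483}, 2615 (2019).
\bibitem{Thrane} E. Thrane, S. Os{\l}owski, and P. D. Lasky, Mon. Not. R. Astron. Soc. \textbf{493}, 5408 (2020).
\bibitem{Gadre} B. Gadre, \emph{The inclination cross-check: binary-pulsar timing and gravitational-wave polarimetry}, arXiv:2606.26945.
\bibitem{PM63} P. C. Peters and J. Mathews, Phys. Rev. \textbf{131}, 435 (1963).
\bibitem{Moreno} C. Moreno-Garrido, E. Mediavilla, and J. Buitrago, Mon. Not. R. Astron. Soc. \textbf{274}, 115 (1995).
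\bibitem{Seto} N. Seto, Phys. Rev. Lett. \textbf{87}, 251101 (2001).
\bibitem{Willems} B. Willems, A. Vecchio, and V. Kalogera, Phys. Rev. Lett. \textbf{100}, 041102 (2008).
\bibitem{Mikoczi} B. Mik\'oczi, B. Kocsis, P. Forg\'acs, and M. Vas\'uth, Phys. Rev. D \textbf{86}, 104027 (2012).
\bibitem{Moore} C. J. Moore \emph{et al.}, arXiv:2310.06568.
\bibitem{Tiwari} S. Tiwari \emph{et al.}, arXiv:2608.24546.
\bibitem{Lackeos} K. Lackeos, arXiv:2609.06805.
\bibitem{Usman} S. A. Usman, J. C. Mills, and S. Fairhurst, Astrophys. J. \textbf{877}, 82 (2019).
\bibitem{Vitale} S. Vitale and H.-Y. Chen, Phys. Rev. Lett. \textbf{121}, 021303 (2018).
\bibitem{FW10} P. C. C. Freire and N. Wex, Mon. Not. R. Astron. Soc. \textbf{409}, 199 (2010).
\bibitem{WK99} N. Wex and S. M. Kopeikin, Astrophys. J. \textbf{514}, 388 (1999).
\bibitem{Liu} K. Liu, R. P. Eatough, N. Wex, and M. Kramer, Mon. Not. R. Astron. Soc. \textbf{445}, 3115 (2014).
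\bibitem{Cutler} C. Cutler, Phys. Rev. D \textbf{57}, 7089 (1998).
\bibitem{DD86} T. Damour and N. Deruelle, Ann. Inst. Henri Poincar\'e Phys. Th\'eor. \textbf{44}, 263 (1986).
\bibitem{Robson} T. Robson, N. J. Cornish, and C. Liu, Classical Quantum Gravity \textbf{36}, 105011 (2019).
\bibitem{Lange} C. Lange \emph{et al.}, Mon. Not. R. Astron. Soc. \textbf{326}, 274 (2001).
\bibitem{CV07} C. Cutler and M. Vallisneri, Phys. Rev. D \textbf{76}, 104018 (2007).
\bibitem{Vallisneri} M. Vallisneri, Phys. Rev. D \textbf{77}, 042001 (2008).
\end{thebibliography}
\end{document}
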